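\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\poss}{poss}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\Seq}[2]{\langle #1\mid #2\rangle}
\theoremstyle{plain}
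\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{The ultrafilter number of the Cohen algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study how far the ultrafilter number $\uu(\C_\omega)$ of the Cohen algebra can lie above its known lower bound $\uu+\cof(\M)$. We prove in ZFC that the bound is attained whenever $\cof(\M)=\aleph_1$. Hence $\uu(\C_\omega)=\aleph_1$ if and only if $\uu=\cof(\M)=\aleph_1$, which removes the diamond principle from a theorem of Brendle, Hru{\v s}{\'a}k, and Parente. We then show that the bound need not be attained in general: $\uu=\aleph_1$ and $\cof(\M)=\aleph_2$ are consistent with arbitrarily large values of $\uu(\C_\omega)$.
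\end{abstract}

\maketitle

\section{Introduction}

Let $\C_\omega$ be the Cohen algebra, that is, the algebra of Borel subsets of the Cantor space modulo the meagre ideal $\M$. Its \emph{ultrafilter number} $\uu(\C_\omega)$ is the least size of a base of an ultrafilter on $\C_\omega$. Brendle and Parente~\cite{BP} showed that this cardinal is at least the classical ultrafilter number $\uu$ and at least the dominating number $\dd$. Brendle, Hru{\v s}{\'a}k, and Parente~\cite{BHP} raised the second bound to $\cof(\M)$, so that
\begin{equation}\label{eq:bound}
\uu+\cof(\M)\le\uu(\C_\omega).
\end{equation}
In the other direction, they derived $\uu(\C_\omega)=\aleph_1$ from a parametrized diamond principle. The purpose of this paper is to decide whether \eqref{eq:bound} is an equality.

Section~\ref{section:small} contains the positive results. Equality holds if $\cof(\M)=\aleph_1$, and also if $\non(\M)=\aleph_1$ and $\uu<\aleph_\omega$. In particular, the diamond principle of \cite{BHP} can be replaced by its consequence $\uu=\cof(\M)=\aleph_1$, a condition which is also necessary.

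The rest of the paper shows that equality can fail as soon as $\non(\M)$ reaches $\aleph_2$. Assuming CH, and given cardinals $\aleph_2\le\kappa\le\lambda$ with $\kappa^{\aleph_0}=\kappa$ and $\lambda^{\aleph_0}=\lambda$, we construct a cofinality-preserving extension in which
\[
\uu=\dd=\aleph_1,\qquad\non(\M)=\cof(\M)=\kappa,\qquad\uu(\C_\omega)=2^{\aleph_0}=\lambda.
\]
The idea is as follows. An ultrafilter on $\C_\omega$ induces an ultrafilter on every maximal antichain of a tree of finite sequences, and no nowhere dense subtree belongs to all the induced ultrafilters. One factor of our forcing ensures that every ultrafilter of character less than $\lambda$ over the tree contains a nowhere dense subtree from the ground model, and indeed one which omits a value at almost every level. For an ultrafilter on $\C_\omega$ of such character, only $\aleph_1$ of the antichains then matter. The other factor provides a single nowhere dense subtree which belongs to the corresponding $\aleph_1$ ultrafilters, and this is a contradiction.

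Section~\ref{section:boxes} proves the density theorem which keeps $\uu$ small. It is a version, for selective ultrafilters, of the Ramsey theorems for products of finite sets due to Di Prisco, Llopis, and Todorcevic~\cite{DLT}, Shelah and Zapletal~\cite{SZ}, and Todorcevic and Tyros~\cite{TT}. For recent work on preserving selective ultrafilters while increasing localization cardinals, see Mej{\'\i}a and Ramos-Garc{\'\i}a~\cite{MR}. Section~\ref{section:forcing} introduces the two factors. The second one is a simple instance of the creature forcings with halving of Ros{\l}anowski and Shelah~\cite{RS}, in the product form of Kellner and Shelah~\cite{KS1,KS2}. The first one is the main new ingredient: it must leave a free choice at almost every level, and yet it must not increase $\non(\M)$. The cardinal invariants of the extension are computed in Section~\ref{section:numbers}.

\section{Ultrafilters of small character}\label{section:small}

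The \emph{character} $\chi(U)$ of an ultrafilter $U$ on a Boolean algebra is the least size of a base of $U$. We shall use the following results from the two papers mentioned above.

\begin{lemma}[{Brendle and Parente~\cite[Section 2]{BP}}]\label{lemma:image} If $h\colon\mathbb{A}\to\B$ is a complete homomorphism of complete Boolean algebras and $U$ is an ultrafilter on $\B$, then $\chi(h^{-1}[U])\le\chi(U)$.
\end{lemma}

\begin{theorem}[{Brendle, Hru{\v s}{\'a}k, and Parente~\cite[Section 3]{BHP}}]\label{theorem:bhp} There is a family of $\cof(\M)$ maximal antichains in $\C_\omega$ such that every maximal antichain is refined by a member of the family.
\end{theorem}

We also recall that $\cof(\M)=\dd+\non(\M)$. Moreover, by a theorem of Bartoszy{\'n}ski, $\non(\M)$ is the least size of a family $\mathcal{F}\subseteq{}^\omega\omega$ such that every element of ${}^\omega\omega$ agrees infinitely often with some member of $\mathcal{F}$. Both facts can be found in Blass~\cite[Section 5]{Blass}.

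Our first construction treats one maximal antichain at a time, as in the construction of coherent ultrafilters by Star{\'y}~\cite{Stary}. It leaves all decisions to one fixed ultrafilter over $\omega$, so that nothing has to be guessed.

\begin{theorem}\label{theorem:cof} If $\cof(\M)=\aleph_1$, then $\uu(\C_\omega)=\uu$.
\end{theorem}
\begin{proof} Let $\Set{A_\alpha}{\alpha<\omega_1}$ be given by Theorem~\ref{theorem:bhp}. We construct functions $f_\alpha\colon\omega\to\C_\omega\setminus\{0\}$, for $\alpha<\omega_1$, such that $\beta<\alpha$ implies $f_\alpha(k)\le f_\beta(k)$ for all but finitely many $k$. Let $f_0$ be arbitrary, and choose $f_{\alpha+1}(k)$ below both $f_\alpha(k)$ and some element of $A_\alpha$. If $\delta$ is the limit of an increasing sequence $\Seq{\delta_i}{i<\omega}$, choose $0=k_0<k_1<\dotsb$ such that $f_{\delta_0}(k)\ge\dots\ge f_{\delta_i}(k)$ whenever $k\ge k_i$, and let $f_\delta(k)=f_{\delta_i}(k)$ for $k_i\le k<k_{i+1}$.

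Let $U$ be a non-principal ultrafilter over $\omega$ of character $\uu$. Then
\[
\UU=\Set{b\in\C_\omega}{\Set{k}{f_\alpha(k)\le b}\in U\text{ for some }\alpha<\omega_1}
\]
is a proper filter. If $A_\alpha$ refines $\{b,\neg b\}\setminus\{0\}$, then each $f_{\alpha+1}(k)$ lies below $b$ or below $\neg b$, so $\UU$ is an ultrafilter. The elements $\bigvee_{k\in Y}f_\alpha(k)$, where $\alpha<\omega_1$ and $Y$ ranges over a base of $U$, form a base of $\UU$. Thus $\uu(\C_\omega)\le\uu$, and \eqref{eq:bound} gives equality.
\end{proof}

Iterated limits allow us to weaken the hypothesis. A related passage from ultrafilters over $\omega$ to the Cohen algebra appears in B{\l}aszczyk and Shelah~\cite{BS}.

\begin{theorem}\label{theorem:non} If $\non(\M)=\aleph_1$, then $\uu(\C_\omega)\le\dd+\cof([\uu]^{\aleph_0},\subseteq)$. If moreover $\uu<\aleph_\omega$, then $\uu(\C_\omega)=\uu+\cof(\M)$.
\end{theorem}
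\begin{proof} Let $U$ be a non-principal ultrafilter over $\omega$ of character $\uu$, and let $\theta=\dd+\cof([\uu]^{\aleph_0},\subseteq)$. The power ${}^\omega U$, ordered by pointwise reverse inclusion, has cofinality at most $\theta$. This is witnessed by the sequences $\Seq{\bigcap_{i\le g(n)}Y_i}{n<\omega}$, where $g$ ranges over a pointwise dominating family and $\Set{Y_i}{i<\omega}$ over a cofinal family of countable subsets of a base of $U$.

Call an ultrafilter over a countable set \emph{controlled} if it has a base which is the image of ${}^\omega U$ under a monotone map. Such an ultrafilter has character at most $\theta$. Principal ultrafilters and $U$ are controlled. If $W$ and all $W_i$ are controlled, then so is $\lim_{i\to W}W_i=\Set{A}{\Set{i}{A\in W_i}\in W}$, because the sets $\bigcup_{i\in I}A_i$ with $I\in W$ and $A_i\in W_i$ form a base of it.

Let $\Set{x_\alpha}{\alpha<\omega_1}\subseteq{}^\omega2$ be non-meagre. Identifying points with principal ultrafilters, define controlled ultrafilters over ${}^{<\omega}2$ by
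\[
W_0=\langle\,\rangle,\qquad W_{\alpha+1}=\lim_{s\to W_\alpha}\lim_{l\to U}s^\frown(x_\alpha\rest l),\qquad W_\delta=\lim_{i\to U}W_{\delta_i},
\]
where $\Seq{\delta_i}{i<\omega}$ increases to the limit ordinal $\delta$. By induction on $\alpha$, if $A\in W_\beta$ is closed under extensions and $\beta\le\alpha$, then $A\in W_\alpha$.

Let $[s]\in\C_\omega$ be the class of the basic open set given by $s$, and for $b\in\C_\omega$ let $\hat b=\Set{s}{[s]\le b}$. By the previous paragraph,
\[
\UU=\Set{b\in\C_\omega}{\hat b\in W_\alpha\text{ for some }\alpha<\omega_1}
\]
is a proper filter. Given $b$, the set $D=\hat b\cup\widehat{\neg b}$ is dense and closed under extensions. Hence, for comeagre many $x$, every $s$ satisfies $s^\frown(x\rest l)\in D$ for all large $l$. Some $x_\alpha$ has this property, and then $D\in W_{\alpha+1}$. So $\UU$ is an ultrafilter. It is generated by the elements $\bigvee_{s\in A}[s]$, with $A$ in a base of some $W_\alpha$, whence $\chi(\UU)\le\theta$. The last assertion follows from \eqref{eq:bound}, since $\cof([\aleph_n]^{\aleph_0},\subseteq)=\aleph_n$ for $0<n<\omega$.
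\end{proof}

\section{Norms and boxes}\label{section:boxes}

We fix, by recursion on $n<\omega$, natural numbers satisfying
\begin{gather*}
P_n=\prod_{l<n}c_l,\qquad m_n\ge(n+2)P_n^{3n},\qquad m_{n+1}\ge3m_n(2c_n)^{m_n},\\
w_{n,0}=1,\qquad w_{n,k+1}=2^{m_n(2w_{n,k})^{m_n}}\quad(k<\omega),\\
K_n=2^{nm_n},\qquad b_n=w_{n,n},\qquad c_n=w_{n,K_n}.
\end{gather*}
Note that $m_n\ge2$, $c_n\ge2$, and $b_n\le c_n$.

\begin{definition} For a non-empty finite set $S$, let $\norm{S}_n=\max\Set{k}{w_{n,k}\le\abs{S}}$.
\end{definition}

\begin{remark}\label{remark:norm} Since $w_{n,k+1}\ge2w_{n,k}^2$, removing one point from a set with at least two points lowers its norm by at most $1$. For the same reason, if $\norm{S}_n>n$ then $S$ can be partitioned into $b_n$ sets of norm at least $\norm{S}_n-1$.
\end{remark}

Finite sets carry the uniform probability measure, and products carry the product measure. The next lemma is the usual argument for the box theorem of Erd{\H o}s~\cite{Erdos}.

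\begin{lemma}\label{lemma:box} Let $S_1,\dots,S_r$ be non-empty sets of size at most $c_n$, where $r\le m_n$, and let $Z$ be a compact metric space with a Borel probability measure. If $C\subseteq\prod_iS_i\times Z$ is closed and has measure at least $2^{-m_n}$, then there are non-empty $S_i'\subseteq S_i$ with $\norm{S_i'}_n\ge\norm{S_i}_n-1$, and a closed $C'\subseteq Z$ of measure at least $2^{-m_n(2c_n)^{m_n}}$, such that $\prod_iS_i'\times C'\subseteq C$.
\end{lemma}
\begin{proof} Write $m=m_n$ and $k_i=\norm{S_i}_n$, and assume $k_1\le\dots\le k_r$. Let $v_i=w_{n,k_i-1}$ if $k_i>0$, and $v_i=1$ otherwise. Starting from $C_0=C$, we find $S_i'\subseteq S_i$ of size $v_i$ and a closed $C_i\subseteq\prod_{j>i}S_j\times Z$, of measure at least $2^{-m(2v_i)^i}$, such that $S_i'\times C_i\subseteq C_{i-1}$. Then $C'=C_r$ is as required.

Put $v=v_i$ and $\delta=2^{-m(2v)^{i-1}}\le1/4$, so that $C_{i-1}$ has measure at least $\delta$. Choose $v$ points of $S_i$ independently at random, and intersect the corresponding sections of $C_{i-1}$. By Jensen's inequality, the expected measure of the intersection is at least $\delta^v$. If $v>1$, then $\abs{S_i}\ge2^{m(2v)^m}\ge\delta^{-2v}$, so the probability of a repetition is at most $v^2\delta^{2v}\le\delta^v/2$. If $v=1$, there are no repetitions. In either case, some $v$ distinct points give an intersection of measure at least $\delta^v/2\ge\delta^{2v}=2^{-m(2v)^i}$.
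\end{proof}

Recall that selective ultrafilters exist under CH. By Grigorieff~\cite{Grigorieff}, if $U$ is selective and every node of a non-empty tree $T\subseteq{}^{<\omega}\omega$ has its set of successors in $U$, then $T$ has a branch whose range belongs to $U$. We say ``for $U$-most $k$'' to mean ``for all $k$ in some member of $U$''.

\begin{theorem}\label{theorem:box} Let $U$ be a selective ultrafilter and $\varepsilon>0$. Let $\Omega=\prod_n\Omega_n$, where $\Omega_n=\prod_{i\in I_n}S_{n,i}$ with $\abs{I_n}\le m_n$ and $1\le\abs{S_{n,i}}\le c_n$. Suppose $C_k\subseteq\Omega$, for $k<\omega$, are closed sets which have measure at least $\varepsilon$ for $U$-most $k$. Then there are $Y\in U$, $n_0<\omega$, and non-empty $S_{n,i}'\subseteq S_{n,i}$ such that $\norm{S'_{n,i}}_n\ge\norm{S_{n,i}}_n-1$ whenever $n\ge n_0$, and
\[
\prod_{n<\omega}\prod_{i\in I_n}S'_{n,i}\subseteq\bigcap_{k\in Y}C_k.
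\]
\end{theorem}
\begin{proof} Define $\varepsilon_n>0$ by $\varepsilon_n^2/2=2^{-m_n}$, so that $\varepsilon_{n+1}\le2^{-m_n(2c_n)^{m_n}}$. Fix $n_0$ with $\varepsilon_{n_0}\le\varepsilon$. At stage $n\ge n_0$ we shall have chosen the sets $S'_{l,i}$ for $l<n$, with product $Q_n$, and numbers $k_l$ for $n_0\le l<n$. We shall also have closed sets $C^n_k\subseteq\prod_{l\ge n}\Omega_l$, of measure at least $\varepsilon_n$ for $U$-most $k$, such that for all $k$
\begin{equation}\label{eq:box}
Q_n\times C_k^n\subseteq C_k\cap\bigcap_{n_0\le l<n}C_{k_l}.
\end{equation}
To begin, since $\prod_{l<n_0}\Omega_l$ is finite, it has a point at which the section of $C_k$ has measure at least $\varepsilon$ for $U$-most $k$. Let $Q_{n_0}$ consist of this point, and let $C_k^{n_0}$ be the sections.

At stage $n$, let $Y_n$ be the set of $k'$ such that $C^n_{k'}\cap C^n_k$ has measure at least $\varepsilon_n^2/2$ for $U$-most $k$. Then $Y_n\in U$. Otherwise, for any $r$ we could successively pick $r$ of the sets $C^n_k$, each of measure at least $\varepsilon_n$, whose pairwise intersections have measure less than $\varepsilon_n^2/2$. The Cauchy-Schwarz inequality would give $r^2\varepsilon_n^2\le r+r^2\varepsilon_n^2/2$, which fails for large $r$.

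Let $k_n$ be any element of $Y_n$. For $U$-most $k$, Lemma~\ref{lemma:box} applies to $C^n_{k_n}\cap C^n_k$. It yields subsets of the $S_{n,i}$ and a closed set $C^{n+1}_k$ of measure at least $\varepsilon_{n+1}$. The subsets are the same for $U$-most $k$, and we take them as the $S'_{n,i}$. For the remaining $k$, we let $C_k^{n+1}=\emptyset$. This preserves \eqref{eq:box}.

Since $k_n\in Y_n$ was arbitrary, selectivity lets us run the construction in such a way that $Y=\Set{k_n}{n\ge n_0}$ belongs to $U$. By \eqref{eq:box}, every point of $\prod_n\prod_iS'_{n,i}$ is a limit of points of $C_{k_l}$, for each $l\ge n_0$. The conclusion follows, as $C_{k_l}$ is closed.
\end{proof}

\section{The forcing}\label{section:forcing}

From now on, the ground model $V$ satisfies CH. We fix in $V$ a selective ultrafilter $U$ and cardinals $\aleph_2\le\kappa\le\lambda$ with $\kappa^{\aleph_0}=\kappa$ and $\lambda^{\aleph_0}=\lambda$. ``Almost all'' means ``all but finitely many''.

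\begin{definition} A \emph{labelled tree} $u$ consists of a non-empty tree $T^u\subseteq\bigcup_n\prod_{l<n}b_l$ without terminal nodes, together with non-empty sets $X^u_s\subseteq b_{\abs{s}}$ for $s\in T^u$. For $s\in T^u$ of length $n$, let
\[
Y_s^u=\Set{i}{s^\frown\langle i\rangle\in T^u}\quad\text{and}\quad\norm{s}_u=\min\{\norm{X_s^u}_n,\norm{Y_s^u}_n\}\le n.
\]
We write $v\le u$ if $T^v\subseteq T^u$ and $X^v_s\subseteq X^u_s$ for all $s\in T^v$. If, in addition, $\norm{s}_v\ge\norm{s}_u-k$ for all $s\in T^v$, then $v$ is a \emph{$k$-thinning} of $u$. A labelled tree is \emph{flat at $n$} if all its nodes of length $n$ have norm $0$. Finally, let
\[
\rho_n(u)=\min\Set{k<\omega}{\text{some $k$-thinning of $u$ is flat at }n},
\]
and let $\D$ be the set of labelled trees $u$ such that $\lim_n\rho_n(u)=\infty$.
\end{definition}

The number $\rho_n(u)$ depends only on the sets $X^u_s$ and $Y^u_s$ with $\abs{s}\le n$. The largest labelled tree has $\rho_n=n$, so it belongs to $\D$.

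Let $[u]$ be the set of pairs $z=\langle y,x\rangle$ such that $y$ is a branch of $T^u$ and $x(n)\in X^u_{y\rest n}$ for all $n$. Note that the choice of $x(n)$ places no constraint on later choices. The restrictions $z\rest L=\langle y\rest L,x\rest L\rangle$ form the set $\poss(u,L)$ of \emph{possibilities of length $L$}, and we call $y\rest L$ the \emph{node} of $z\rest L$. For $\eta\in\poss(u,L)$, let $u\wedge\eta$ be the labelled tree with $[u\wedge\eta]=\Set{z\in[u]}{z\rest L=\eta}$. It is an $L$-thinning of $u$.

\begin{lemma}\label{lemma:rho} Let $v\le u$ be labelled trees.
\begin{enumerate}
\item\label{rho:thin} If $v$ is a $k$-thinning of $u$, then $\rho_n(v)\ge\rho_n(u)-k$ for all $n$.
\item\label{rho:glue} For each $L$, we have $u\in\D$ if and only if $u\wedge\eta\in\D$ for all $\eta\in\poss(u,L)$.
\item\label{rho:cone} Let $s\in T^u$ and $l<\abs{s}$. If $X^v_t=X^u_t$ and $Y^v_t=Y^u_t$ for every $t\in T^v$ with $s\not\subseteq t$, then $\rho_n(v)\ge\min\{\rho_l(u),\rho_n(u)-1\}$ for all $n$.
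\end{enumerate}
\end{lemma}
\begin{proof} \eqref{rho:thin} A $k'$-thinning of $v$ is a $(k+k')$-thinning of $u$.

\eqref{rho:glue} One direction follows from \eqref{rho:thin}. For the other, if $w$ is a $k$-thinning of $u$ which is flat at $n$, and $\eta\in\poss(w,L)$, then $w\wedge\eta$ is a $k$-thinning of $u\wedge\eta$ which is flat at $n$. Hence $\rho_n(u)\ge\min_\eta\rho_n(u\wedge\eta)$, where the minimum is over the finite set $\poss(u,L)$.

\eqref{rho:cone} Let $w$ be a $k$-thinning of $v$ which is flat at $n$, and suppose $k<\rho_l(u)=\rho_l(v)$. We must show that $\rho_n(u)\le k+1$. If $s\notin T^w$, then $w$ is a $k$-thinning of $u$ and we are done. Suppose $s\in T^w$. Since $w$ is not flat at $l$, it has at least two nodes of length $l+1$, so some $t\subsetneq s$ has at least two successors in $T^w$. Delete from $w$ all nodes extending $s\rest(\abs{t}+1)$. By Remark~\ref{remark:norm}, the result is a $(k+1)$-thinning of $u$, and it is still flat at $n$.
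\end{proof}

Let $\D_\lambda$ be the countable support product of $\lambda$ copies of $\D$. For $u\in\D_\lambda$, let $[u]=\prod_{\xi\in\dom(u)}[u(\xi)]$, and define $z\rest L$, $\poss(u,L)$, and $u\wedge\eta$ coordinatewise. A point with a larger domain \emph{extends} $\eta$ if it does so on the domain of $\eta$. When a condition acquires new coordinates, each with only one possibility of length $L$, we identify its old and new possibilities of that length.

\begin{definition} Let $u\in\D_\lambda$ and $\eta\in\poss(u,L)$. Let $v\le u\wedge\eta$ be an element of $\D_\lambda$ with only one possibility of length $L$. The result $u'$ of \emph{grafting $v$ onto $u$ at $\eta$} has the same domain as $v$. For $\xi\in\dom(u)$, the labelled tree $u'(\xi)$ agrees with $v(\xi)$ at the nodes which extend the node of $\eta(\xi)$, and with $u(\xi)$ at all other nodes. For the remaining $\xi$, we let $u'(\xi)=v(\xi)$.
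\end{definition}

Each restriction of $u'(\xi)$ to a possibility of length $L$ either is such a restriction of $u(\xi)$, or differs from $v(\xi)$ only in its singleton labels below $L$. So $u'\in\D_\lambda$ by Lemma~\ref{lemma:rho}.\eqref{rho:glue}. Moreover, $u'\le u$, $\poss(u',L)=\poss(u,L)$, and $u'\wedge\eta=v$.

Our fusion changes only one small cone at a time in each of finitely many coordinates, and then waits until the numbers $\rho_n$ have recovered. The idea was suggested by the piecewise modification of Rajchman measures; see Kechris and Louveau~\cite{KL}. We state the fusion as a game, because it will be used twice.

\begin{lemma}\label{lemma:game} For every $u_0\in\D_\lambda$, player I has a winning strategy in the following game. Round $j<\omega$ starts from a condition $u_j$ and proceeds as follows:
\begin{itemize}
\item I plays a natural number $l_j\ge j$, and II answers with $L_j>l_j$;
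\item I plays $u_j'\le u_j$ with the same domain, and a set $\Gamma_j\subseteq\poss(u'_j,L_j)$ of size at most $P_{L_j}^{2j}$;
\item II obtains $u_{j+1}$ from $u'_j$ by finitely many successive graftings at elements of $\Gamma_j$.
\end{itemize}
Player I wins if the $L_j$ are strictly increasing and the $u_j$ have a lower bound $u^*\in\D_\lambda$ such that every $z\in[u^*]$ extends an element of $\Gamma_j$ for infinitely many $j$.
\end{lemma}
\begin{proof} Player I divides the rounds into consecutive non-empty finite blocks. At the start of block $i$, she picks a subset $H_i$ of the domain of the current condition $u$, with $\abs{H_i}\le i$. By bookkeeping, she makes the $H_i$ increase and exhaust $\bigcup_j\dom(u_j)$. She also picks $l$ such that $\rho_l(u(\xi))>i$ for all $\xi\in H_i$. The block has one round for each tuple $\Seq{s_\xi}{\xi\in H_i}$, where $s_\xi\in T^{u(\xi)}$ has length $l+1$.

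Suppose round $j$ is devoted to this tuple, and note that $j\ge i$. Player I chooses $l_j$ greater than $j$, $l$, and all earlier moves $L_{j'}$, such that $\rho_n(u_j(\xi))>i$ for all $n\ge l_j$ and $\xi\in H_i$. Given $L_j$, she forms $u'_j$ by restricting each coordinate outside $H_i$ to one possibility of length $L_j$. She lets $\Gamma_j$ consist of those $\eta\in\poss(u'_j,L_j)$ such that the node of $\eta(\xi)$ extends $s_\xi$ for all $\xi\in H_i$. There are at most $P_{L_j}^{2i}$ of them.

Let $\xi\in H_i$. In round $j$, this coordinate changes only at nodes of length at least $L_j$ which extend $s_\xi$. In particular, its value of $\rho_l$ stays the same throughout the block. By Lemma~\ref{lemma:rho}.\eqref{rho:cone},
\[
\rho_n(u_{j+1}(\xi))\ge i\quad\text{for all }n\ge L_j.
\]
In all later rounds, the coordinate changes only at nodes of length at least $L_{j+1}$. Therefore the labelled trees $u_j(\xi)$ converge level by level to a labelled tree $u^*(\xi)$. It satisfies $\rho_n(u^*(\xi))\ge i$ whenever $\xi\in H_i$, $j$ is in block $i$, and $L_j\le n<L_{j+1}$. Hence $u^*\in\D_\lambda$. Finally, each $z\in[u^*]$ passes through one of the tuples of each block, and it extends an element of $\Gamma_j$ for the corresponding round $j$.
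\end{proof}

The second factor follows Kellner and Shelah~\cite{KS1,KS2}. The numbers $d_n$ below are the halving parameters.

\begin{definition} A condition $p\in\E_\kappa$ consists of a countable set $\dom(p)\subseteq\kappa$ and, for each $n<\omega$, a finite set $F^p_n\subseteq\dom(p)$, a rational $d^p_n\ge0$, and non-empty sets $E^p_{\alpha,n}\subseteq c_n$ for $\alpha\in\dom(p)$. We write
\[
\norm{p}_n=\min\bigl(\{K_n\}\cup\Set{\norm{E^p_{\alpha,n}}_n}{\alpha\in F_n^p}\bigr),\qquad\nor_n(p)=\frac{\log_2(\norm{p}_n-d_n^p)}{m_n},
\]
with $\nor_n(p)=-\infty$ if $\norm{p}_n\le d^p_n$, and we require that:
\begin{itemize}
\item $E^p_{\alpha,n}$ is a singleton whenever $\alpha\notin F^p_n$;
\item each $\alpha\in\dom(p)$ belongs to $F^p_n$ for almost all $n$;
\item $\lim_n\abs{F^p_n}/n=0$ and $\lim_n\nor_n(p)=\infty$.
\end{itemize}
We let $q\le p$ if $\dom(q)\supseteq\dom(p)$, $E^q_{\alpha,n}\subseteq E^p_{\alpha,n}$ for all $\alpha\in\dom(p)$ and all $n$, and, for almost all $n$, both $F^q_n\supseteq F^p_n$ and $d^q_n\ge d^p_n$.
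\end{definition}

Any new $\alpha$ can be added to a condition, by putting it into every $F_n$ with $E_{\alpha,n}=c_n$. Shrinking the sets $E_{\alpha,n}$ produces a stronger condition, provided that $\norm{p}_n$ drops by at most $1$ for almost all $n$. Let $[p]=\prod_{\alpha\in\dom(p)}\prod_nE^p_{\alpha,n}$. We define $\poss(p,L)$ and $p\wedge\zeta$ as before, leaving the $F_n$ and $d_n$ unchanged.

\begin{definition} Let $\PP=\E_\kappa\times\D_\lambda$. For $\bp=\langle p,u\rangle\in\PP$, let $[\bp]=[p]\times[u]$, and let $\dom(\bp)$ be the disjoint union of $\dom(p)$ and $\dom(u)$. Possibilities and restrictions are defined componentwise. We say that $\bp$ is \emph{slim} if, for every $n$, we have $\abs{F^p_n}\le n$ and at most $n$ of the $u(\xi)$ have more than one possibility of length $n+1$.
\end{definition}

Slim conditions are dense: shrink $p$ at finitely many levels, enumerate $\dom(u)$, and restrict the $i$th coordinate to one possibility of length $i+1$. A slim condition has finitely many possibilities of each length. For all $\bp$ and $L$, the conditions $\bp\wedge\eta$, with $\eta\in\poss(\bp,L)$, are predense below $\bp$. Thus a generic filter determines reals $e_\alpha\in\prod_nc_n$ for $\alpha<\kappa$, and pairs $\langle y_\xi,x_\xi\rangle$ for $\xi<\lambda$.

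\begin{lemma}\label{lemma:delta} Given conditions $\Seq{\bp_\gamma}{\gamma<\omega_2}$, there is $\Delta\subseteq\omega_2$ of size $\aleph_2$ such that the sets $\dom(\bp_\gamma)$, for $\gamma\in\Delta$, form a $\Delta$-system with some root $R$, and the following holds. If $\gamma\in\Delta$ and $\bq\le\bp_\gamma$, then for all but countably many $\delta\in\Delta$ there is a common extension of $\bq$ and $\bp_\delta$ which leaves unchanged the sets $E_{\alpha,n}$ of $\bp_\delta$ with $\alpha\notin R$. In particular, $\PP$ is $\aleph_2$-c.c.
\end{lemma}
\begin{proof} Write $\bp_\gamma=\langle p_\gamma,u_\gamma\rangle$. By CH, we can find a $\Delta$-system of size $\aleph_2$ whose conditions agree on the root $R$, and have the same sequences $\Seq{F_n\cap R}{n<\omega}$, $\Seq{d_n}{n<\omega}$, and $\Seq{\norm{p_\gamma}_n}{n<\omega}$. Let $\bq=\langle q,v\rangle\le\bp_\gamma$. For all but countably many $\delta\in\Delta$, we have $\dom(\bq)\cap\dom(\bp_\delta)=R$. For such $\delta$, add to $\bq$ the coordinates of $\bp_\delta$ outside $R$, with $F_n=F^q_n\cup(F^{p_\delta}_n\setminus R)$ and $d_n=d^q_n$. Since $\norm{q}_n\le\norm{p_\gamma}_n=\norm{p_\delta}_n$ for almost all $n$, the result is a condition, and it extends both $\bq$ and $\bp_\delta$.
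\end{proof}

\begin{lemma}\label{lemma:measure} For every slim $\bp$ there is a Borel probability measure $\mu_\bp$ on $[\bp]$ with the following property. If $\varepsilon>0$ and $C_k\subseteq[\bp]$ are closed sets with $\mu_\bp(C_k)\ge\varepsilon$ for $U$-most $k$, then there are $Y\in U$ and a slim $\bq\le\bp$, with the same domain, such that $[\bq]\subseteq\bigcap_{k\in Y}C_k$. In particular, every closed set of positive measure includes $[\bq]$ for some such $\bq$.
\end{lemma}
\begin{proof} Let $\bp=\langle p,u\rangle$. Let $\Omega_n$ be the product of the following sets: $E^p_{\alpha,n}$ for $\alpha\in F^p_n$; and $X_s^{u(\xi)}$ and $Y_s^{u(\xi)}$, where $s\in T^{u(\xi)}$ has length $n$ and $u(\xi)$ has more than one possibility of length $n+1$. There are at most $n+2nP_n\le m_n$ factors, and all other sets occurring at level $n$ are singletons.

A point of $\Omega=\prod_n\Omega_n$ selects an element of each $E^p_{\alpha,n}$, as well as a successor and a label at each node of each $u(\xi)$. Following these selections from the roots defines a continuous map $\pi\colon\Omega\to[\bp]$. Let $\mu_\bp$ be the image of the product measure under $\pi$.

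Apply Theorem~\ref{theorem:box} to the sets $\pi^{-1}[C_k]$. Obtain $\bq$ from $\bp$ by replacing each factor by the resulting subset and discarding the nodes which are no longer reached. For $n\ge n_0$, the number $\norm{p}_n$ drops by at most $1$, and each $u(\xi)$ is replaced by an $(n_0+1)$-thinning. So $\bq$ is a slim condition, and $[\bq]$ is the image under $\pi$ of the product of the subsets.
\end{proof}

We now combine the fusion of Lemma~\ref{lemma:game} with the halving argument of \cite{KS2}.

\begin{theorem}\label{theorem:reading} Let $\bp\in\PP$, and let $D_i\subseteq\PP$ be open and dense for $i<\omega$. Then there is a slim $\bq\le\bp$ such that for every $i$ there is $M_i<\omega$ with $\bq\wedge\eta\in D_i$ for all $\eta\in\poss(\bq,M_i)$.
\end{theorem}
\begin{proof} Let $\bp=\langle p_0,u_0\rangle$. We play as II against the strategy of Lemma~\ref{lemma:game}, and construct $p_0\ge p_1\ge\dotsb$ along the way. In round $j$, choose $L=L_j>l_j$ so large that $\abs{F_n^{p_j}}\le L$ for $n<L$, and
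\[
\nor_n(p_j)\ge j+1\quad\text{and}\quad\abs{F_n^{p_j}}\le\frac{n}{j+1}\quad\text{for }n\ge L.
\]
After I has played $u'_j$ and $\Gamma_j$, we start from $\langle p_j,u'_j\rangle$ and perform one step for each triple $\langle\zeta,\eta,i\rangle$ with $\zeta\in\poss(p_j,L)$, $\eta\in\Gamma_j$, and $i\le j$. There are at most $(j+1)P_L^{L+2j}\le m_L$ steps.

Let $\langle p,u\rangle$ be the condition before the step for $\langle\zeta,\eta,i\rangle$, and put $h_n=(d^p_n+\norm{p}_n)/2$. We ask whether there is $\langle r,v\rangle\in D_i$ such that
\begin{equation}\label{eq:test}
\langle r,v\rangle\le\langle p\wedge\zeta,u\wedge\eta\rangle\quad\text{and}\quad(\forall n\ge L)\bigl(F^r_n\supseteq F^p_n\text{ and }\norm{r}_n\ge h_n\bigr).
\end{equation}
If not, the step \emph{fails}: we replace $d^p_n$ by $h_n$ for all $n\ge L$, and change nothing else.

If so, the step \emph{succeeds}. We may assume that $v$ has only one possibility of length $L$, and we obtain $u'$ by grafting $v$ onto $u$ at $\eta$. Choose $L'\ge L$ such that $\nor_n(r)\ge j+1$, $\abs{F^r_n}\le n/(j+1)$, and $d^r_n\ge d^p_n$ for all $n\ge L'$. Define $p'$, with domain $\dom(r)$, to agree with $r$ at all levels $n\ge L'$. For $n<L'$, let $F^{p'}_n=F^p_n$, $d_n^{p'}=d^p_n$, and
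\[
E^{p'}_{\alpha,n}=
\begin{cases}
E^p_{\alpha,n}&\text{if }\alpha\in F^p_n\text{ and }n<L,\\
E^r_{\alpha,n}&\text{if }\alpha\in F^p_n\text{ and }n\ge L,\\
\text{a singleton subset of }E^r_{\alpha,n}&\text{if }\alpha\notin F^p_n.
\end{cases}
\]
Then $p'\le p$ and $p'\wedge\zeta\le r$, so $\langle p'\wedge\zeta,u'\wedge\eta\rangle\in D_i$. We continue with $\langle p',u'\rangle$.

Neither kind of step changes $F_n$ or $d_n$ for $n<L$, or the possibilities of length $L$. For $n\ge L$, the new value of $\nor_n$ is at least $\min\{\nor_n(p)-1/m_n,j+1\}$. As $m_n\ge m_L$, it follows that $\nor_n\ge j$ throughout the round. Also, $\abs{F_n}\le n/(j+1)$ remains true for $n\ge L$, and no $F_n$ or $d_n$ ever decreases. Let $\langle p_{j+1},u_{j+1}\rangle$ be the condition after the last step.

The $p_j$ therefore converge level by level to some $p^*$ with domain $\bigcup_j\dom(p_j)$. For $L_j\le n<L_{j+1}$ we have $\nor_n(p^*)\ge j$ and $\abs{F_n^{p^*}}\le n/(j+1)$. Since the $F_n$ and $d_n$ never decrease, $p^*$ is a condition below all $p_j$. Let $u^*$ be given by Lemma~\ref{lemma:game}, and let $\bq_0\le\langle p^*,u^*\rangle$ be slim. Consider the open subsets
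\[
O_i=\Set{z\in[\bq_0]}{\bq_0\wedge(z\rest L)\in D_i\text{ for some }L}
\]
of $[\bq_0]$.

\begin{claim}\label{claim:one} $\mu_{\bq_0}(O_i)=1$ for every $i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:one}] Otherwise, Lemma~\ref{lemma:measure} gives $\bq_1\le\bq_0$, with the same domain, such that $[\bq_1]\cap O_i=\emptyset$. Take $\langle r,v\rangle\le\bq_1$ in $D_i$, and a point $z\in[\langle r,v\rangle]$. By the choice of $u^*$, there is $j\ge i$ such that $z$ extends some $\langle\zeta,\eta\rangle\in\poss(p_j,L_j)\times\Gamma_j$ and
\[
(\forall n\ge L_j)\bigl(F^r_n\supseteq F_n^{p^*}\text{ and }\norm{r}_n\ge d_n^r\ge d_n^{p^*}\bigr).
\]
If the step for $\langle\zeta,\eta,i\rangle$ in round $j$ had failed, we would have $d_n^{p^*}\ge h_n$ for all $n\ge L_j$. But then $\langle r,v\rangle\wedge(z\rest L_j)$ would have satisfied \eqref{eq:test} at that step. So the step succeeded. Consequently, the restriction of $z$ to $\dom(\bq_0)$ belongs to $O_i\cap[\bq_1]$, a contradiction.
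\end{proof}

By the claim, $\bigcap_iO_i$ includes a closed set of positive measure. Lemma~\ref{lemma:measure} gives a slim $\bq\le\bq_0$ with $[\bq]\subseteq\bigcap_iO_i$, and the numbers $M_i$ exist by compactness of $[\bq]$.
\end{proof}

Let $\dot f$ be a name for a function from $\omega$ to the ordinals. We say that $\bq$ \emph{reads} $\dot f$ if it satisfies the conclusion of Theorem~\ref{theorem:reading}, where $D_i$ is the set of conditions deciding $\dot f(i)$.

\begin{corollary}\label{corollary:preserve} The forcing $\PP$ preserves cofinalities, and it forces $\dd=\aleph_1$ and $2^{\aleph_0}\le\lambda$.
\end{corollary}
\begin{proof} A condition which reads $\dot f$ allows only finitely many values for each $\dot f(i)$. Together with the $\aleph_2$-c.c., this shows that cofinalities are preserved. It also shows that the ground-model reals are dominating. Each real of the extension is computed from the generic reals by a slim condition together with an assignment of values to its possibilities, and there are $\lambda^{\aleph_0}=\lambda$ such objects in $V$.
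\end{proof}

\section{Ultrafilter numbers}\label{section:numbers}

Let $G$ be $\PP$-generic over $V$. We first check that the left-hand side of \eqref{eq:bound} stays small in $V[G]$.

\begin{proposition}\label{proposition:u} In $V[G]$, the set $U$ generates an ultrafilter. Hence $\uu=\aleph_1$.
\end{proposition}
\begin{proof} Suppose $\bp$ reads the characteristic function of $\dot A\subseteq\omega$. For each $k$, partition $[\bp]$ into two clopen sets $C^0_k$ and $C^1_k$, according to the value which $\bp\wedge(z\rest M_k)$ assigns to this function at $k$. For some $i<2$, we have $\mu_\bp(C^i_k)\ge1/2$ for $U$-most $k$. Lemma~\ref{lemma:measure} yields $Y\in U$ and $\bq\le\bp$ which forces either $Y\subseteq\dot A$ or $Y\cap\dot A=\emptyset$.
\end{proof}

\begin{proposition}\label{proposition:cof} In $V[G]$, we have $\cof(\M)\le\kappa$.
\end{proposition}
\begin{proof} Let $\mathcal{F}$ consist of the reals $\Phi(\Seq{e_\alpha}{\alpha\in\dom(p)})$, where $p$ is the first component of a condition in $G$ and $\Phi\colon[p]\to{}^\omega\omega$ is a continuous function coded in $V$. Then $\abs{\mathcal{F}}\le\kappa$. Since $\dd=\aleph_1$, it suffices to show that every element of ${}^\omega\omega$ agrees infinitely often with a member of $\mathcal{F}$.

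Suppose $\langle p,u_0\rangle$ reads $\dot f\in{}^\omega\omega$, as witnessed by $\Seq{M_k}{k<\omega}$. We play against the strategy of Lemma~\ref{lemma:game}, with $L_j=l_j+1$. In round $j$, we treat each $\eta\in\Gamma_j$ in turn. If $u$ is the current condition, take the least $k$ not used before, choose $\eta_k\in\poss(u\wedge\eta,\max\{M_k,L_j\})$, and graft $u\wedge\eta_k$ onto $u$ at $\eta$. From then on, every point which extends $\eta$ also extends $\eta_k$. So the resulting $u^*$ has the property that every $z\in[u^*]$ extends $\eta_k$ for infinitely many $k$.

For $e\in[p]$, let $\Phi(e)(k)$ be the value of $\dot f(k)$ decided by
\[
\bigl\langle p\wedge(e\rest M_k),u_0\wedge(\eta_k\rest M_k)\bigr\rangle.
\]
Given $\langle r,v\rangle\le\langle p,u^*\rangle$, pick $z\in[v]$. For each of the infinitely many $k$ such that $z$ extends $\eta_k$, the condition $\langle r,v\wedge(z\rest M_k)\rangle$ forces that $\dot f$ and $\Phi(\Seq{\dot e_\alpha}{\alpha\in\dom(p)})$ agree at $k$. Hence $\langle p,u^*\rangle$ forces that they agree infinitely often.
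\end{proof}

Next, we describe the ultrafilters of small character over the countable set $\mathcal{T}=\bigcup_n\prod_{l<n}c_l$. Principal ultrafilters are allowed. For $a\in\prod_nc_n$ and $k<\omega$, let
\[
N(a,k)=\Set{t\in\mathcal{T}}{t(n)\ne a(n)\text{ whenever }k\le n<\abs{t}},
\]
which is a nowhere dense subtree of $\mathcal{T}$.

\begin{lemma}\label{lemma:old} In $V[G]$, let $W$ be an ultrafilter over $\mathcal{T}$ with $\chi(W)<\lambda$. For every sequence of functions $h_n\colon c_n\to b_n$ in $V$, there are $g\in V\cap\prod_nb_n$ and $k<\omega$ such that
\begin{equation}\label{eq:porous}
\Set{t\in\mathcal{T}}{h_n(t(n))\ne g(n)\text{ whenever }k\le n<\abs{t}}\in W.
\end{equation}
In particular, $N(a,k)\in W$ for some $a\in V$ and some $k<\omega$.
\end{lemma}
\begin{proof} Take in $V$ a family of fewer than $\lambda$ nice names for subsets of $\mathcal{T}$, whose interpretations form a base of $W$. By the $\aleph_2$-c.c., each name involves at most $\aleph_1$ coordinates. So some coordinate $\xi<\lambda$ of $\D_\lambda$ occurs in none of them. Write $\PP=\PP'\times\D$, where the second factor is the coordinate $\xi$.

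For $x\in\prod_nb_n$ and $t\in\mathcal{T}$, let $c(x,t)$ be the parity of the number of $n<\abs{t}$ with $h_n(t(n))=x(n)$. The function $c(x_\xi,\cdot)$ is constant on some element of the base. Thus there are a $\PP'$-name $\dot A$ from our family, $i<2$, and $\langle\bq,u\rangle\in G$ forcing that $c(\dot x_\xi,t)=i$ for all $t\in\dot A$.

Choose $k$ such that $\rho_n(u)>0$ for all $n\ge k$. For each such $n$, the labelled tree $u$ is not flat at $n$. Working in $V$, pick $s_n\in T^u$ of length $n$ with $\abs{X^u_{s_n}}\ge2$, and pick $g(n)\in X^u_{s_n}$. For $n<k$, let $g(n)=0$.

Let $t\in\dot A^G$, and let $\bq'\le\bq$ in $\PP'$ force $t\in\dot A$. For every $z=\langle y,x\rangle\in[u]$, the condition $\langle\bq',u\wedge(z\rest\abs{t})\rangle$ shows that $c(x,t)=i$. Suppose $h_n(t(n))=g(n)$ for some $n$ with $k\le n<\abs{t}$. There are two points of $[u]$ which pass through $s_n$ and differ only in the value of $x(n)$, one of these values being $g(n)$. They give different parities, a contradiction. So $\dot A^G$ is included in the set in \eqref{eq:porous}.

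For the last assertion, take the $h_n$ surjective and choose $a\in V$ with $h_n(a(n))=g(n)$ for all $n$.
\end{proof}

\begin{lemma}\label{lemma:new} In $V[G]$, let $W$ be an ultrafilter over $\mathcal{T}$ with $\chi(W)<\lambda$. Then, for all but at most $\aleph_1$ many $\alpha<\kappa$, there is $k<\omega$ such that $N(e_\alpha,k)\in W$.
\end{lemma}
\begin{proof} Suppose $\bp$ forces that $\dot W$ is a counterexample. Then there are distinct $\alpha_\gamma<\kappa$ and conditions $\bp_\gamma=\langle p_\gamma,u_\gamma\rangle\le\bp$, for $\gamma<\omega_2$, such that $\alpha_\gamma\in\dom(p_\gamma)$ and
\[
\bp_\gamma\Vdash(\forall k)\bigl(N(\dot e_{\alpha_\gamma},k)\notin\dot W\bigr).
\]
Let $\Delta$ and $R$ be given by Lemma~\ref{lemma:delta}. Shrinking $\Delta$ and using CH, we may assume that $\alpha_\gamma\notin R$ for $\gamma\in\Delta$, and that the sets $E_n=E^{p_\gamma}_{\alpha_\gamma,n}$ do not depend on $\gamma\in\Delta$.

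For almost all $n$, we have $\norm{E_n}_n\ge2^{m_n}>n$. By Remark~\ref{remark:norm}, there are $k_0$ and functions $h_n\colon c_n\to b_n$ such that, for $n\ge k_0$, every fibre of $h_n$ meets $E_n$ in a non-empty set of norm at least $\norm{E_n}_n-1$. Fix $\gamma\in\Delta$. By Lemma~\ref{lemma:old}, some $\bq\le\bp_\gamma$ forces \eqref{eq:porous} for particular $g\in V$ and $k\ge k_0$.

By Lemma~\ref{lemma:delta}, there are $\delta\in\Delta$ and a common extension of $\bq$ and $\bp_\delta$ in which the coordinate $\alpha_\delta$ still carries the sets $E_n$. For $n\ge k$, shrink $E_n$ at this coordinate to $E_n\cap h_n^{-1}\{g(n)\}$. The result is a condition, and it forces $h_n(\dot e_{\alpha_\delta}(n))=g(n)$ for all $n\ge k$. It therefore forces that $N(\dot e_{\alpha_\delta},k)$ includes the set in \eqref{eq:porous}, and hence belongs to $\dot W$. This contradicts the choice of $\bp_\delta$.
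\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem:main} Assume CH, and let $\aleph_2\le\kappa\le\lambda$ be cardinals with $\kappa^{\aleph_0}=\kappa$ and $\lambda^{\aleph_0}=\lambda$. Then $\PP$ preserves cofinalities and forces
\[
\uu=\dd=\aleph_1,\qquad\non(\M)=\cof(\M)=\kappa,\qquad\uu(\C_\omega)=2^{\aleph_0}=\lambda.
\]
\end{theorem}
\begin{proof} By Corollary~\ref{corollary:preserve} and Propositions \ref{proposition:u} and~\ref{proposition:cof}, it remains to show that $\non(\M)\ge\kappa$ and $\uu(\C_\omega)\ge\lambda$ in $V[G]$. We work there, and use $Z=\prod_nc_n$ as our copy of the Cantor space.

For $z\in Z$, consider the image of the ultrafilter generated by $U$ under the map $l\mapsto z\rest l$. It has character at most $\aleph_1<\lambda$. By Lemma~\ref{lemma:new}, the real $z$ is eventually different from $e_\alpha$ for all but at most $\aleph_1$ many $\alpha$. As $\kappa\ge\aleph_2$, every subset of $Z$ of size less than $\kappa$ consists of reals eventually different from one and the same $e_\alpha$, and so it is meagre. Thus $\non(\M)\ge\kappa$.

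Suppose now that $\UU$ is an ultrafilter on $\C_\omega$ with $\chi(\UU)<\lambda$. By a \emph{length function} we mean a locally constant function from a dense open subset of $Z$ to $\omega$. For length functions $\sigma$ and $\tau$, write $\sigma\prec\tau$ if $[\Set{z}{\sigma(z)<\tau(z)}]_\M\in\UU$. This relation is transitive. By Lemma~\ref{lemma:image}, each length function $\tau$ gives an ultrafilter
\[
W_\tau=\bigl\{A\subseteq\mathcal{T}\bigm|[\Set{z}{z\rest\tau(z)\in A}]_\M\in\UU\bigr\}
\]
of character less than $\lambda$. For $a\in Z$ and $k<\omega$, let $\tau_{a,k}(z)$ be the least $l$ such that $z\rest l\notin N(a,k)$. This is a length function, and it is non-decreasing in $k$. Since $N(a,k)$ is closed under initial segments,
\begin{equation}\label{eq:order}
N(a,k)\in W_\tau\iff\tau\prec\tau_{a,k}.
\end{equation}

There are only $\aleph_1$ pairs $\langle a,k\rangle$ with $a\in V$. Applying Lemma~\ref{lemma:new} to the corresponding ultrafilters $W_{\tau_{a,k}}$, and using \eqref{eq:order}, we find a single $e=e_\alpha$ such that
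\begin{equation}\label{eq:above}
(\forall a\in Z\cap V)(\forall k)(\exists k')\,(\tau_{a,k}\prec\tau_{e,k'}).
\end{equation}
By compactness, there is $z^*\in Z$ such that the class of each clopen neighbourhood of $z^*$ belongs to $\UU$. For $z\ne z^*$, let $\sigma(z)$ be the least $n$ with $z(n)\ne z^*(n)$, and define a length function by $\tau(z)=\tau_{e,\sigma(z)}(z)$. For each $k'$, we have $\tau(z)\ge\tau_{e,k'}(z)$ whenever $z\in\dom(\tau)$ extends $z^*\rest k'$. Hence $\tau\not\prec\tau_{e,k'}$ for every $k'$.

However, Lemma~\ref{lemma:old} applied to $W_\tau$ gives $a\in V$ and $k$ with $\tau\prec\tau_{a,k}$. Then \eqref{eq:above} yields $\tau\prec\tau_{e,k'}$ for some $k'$, a contradiction.
\end{proof}

Combining this with Section~\ref{section:small}, we obtain the following description of the inequality \eqref{eq:bound}.

\begin{corollary}\leavevmode
\begin{enumerate}
\item $\uu(\C_\omega)=\aleph_1$ if and only if $\uu=\cof(\M)=\aleph_1$.
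\item The equality $\uu(\C_\omega)=\uu+\cof(\M)$ follows from $2^{\aleph_0}\le\aleph_2$, and its failure is consistent with $2^{\aleph_0}=\aleph_3$.
\item Assume GCH, and let $\kappa\le\lambda$ be cardinals of uncountable cofinality. There is a cofinality-preserving extension satisfying $\uu=\aleph_1$, $\cof(\M)=\kappa$, and $\uu(\C_\omega)=\lambda$ if and only if $\kappa\ge\aleph_2$ or $\lambda=\aleph_1$.
\end{enumerate}
\end{corollary}
\begin{proof} Statement (1) follows from \eqref{eq:bound} and Theorem~\ref{theorem:cof}, and together with \eqref{eq:bound} it implies the first half of (2). For the second half, apply Theorem~\ref{theorem:main} with $\kappa=\aleph_2$ and $\lambda=\aleph_3$. In (3), necessity follows from (1). For sufficiency, use Theorem~\ref{theorem:main} if $\kappa\ge\aleph_2$, and the ground model if $\lambda=\aleph_1$.
\end{proof}

Our construction does not control the cofinality of the null ideal $\N$, and so it leaves the following problem open.

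\begin{question} Is $\uu+\cof(\N)<\uu(\C_\omega)$ consistent?
\end{question}

The ultrafilter number of the random algebra $\B_\omega$ is at least $\uu+\cof(\N)$; see \cite[Section 3]{BP}. Hence any model of $\uu(\B_\omega)<\uu(\C_\omega)$, whose existence is asked about in \cite{BP}, would give a positive answer.

\end{document}
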